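# Exact Classical Inference with Adaptive Regression Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing intervals that are valid conditional on a fitted regression tree either set information aside or correct for selection. We show that neither is necessary if the tree is grown from its own residuals. With Gaussian errors, the usual Wald intervals, computed on the training data, are then exactly valid conditional on the entire tree, at every sample size and every mean vector. Such trees can also predict nearly optimally. First, for any fixed design with one tie-free covariate and any bounded mean, we construct one whose risk is at most $1+\varepsilon$ times the error of the best $k$-leaf tree, plus a remainder of the minimax order $\log(np)$. Second, a deterministic algorithm running in near-linear time satisfies an oracle inequality for trees of growing size. Third, we characterize all rules that admit exact classical inference and prove that their squared bias equals $2\sigma^2$ times the information they use. This gives their sharp minimax risk for step functions.

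## 1 Introduction

A regression tree divides the observations into leaves and predicts with leaf averages (Breiman et al., 1984). Because the leaves are chosen from the responses, the Wald interval

$$\overline Y_{\mathcal R}\pm z_{1-\alpha/2}\,\sigma/\sqrt{n_{\mathcal R}}\tag{1}$$

for the mean of a leaf $\mathcal R$ is generally invalid.

Sample splitting repairs this by withholding observations (Athey and Imbens, 2016). Data fission selects from a copy of the data with added noise of variance $\gamma\sigma^2$, and lengthens (1) by the factor $\sqrt{1+1/\gamma}$ (Rasines and Young, 2023; Leiner et al., 2025). Tree-Values conditions on the output of CART and can give very long intervals (Neufeld et al., 2022). The Randomized Regression Trees of Bakshi et al. (2024) perturb the gains and invert a corrected pivot. Their simulations suggest that good prediction and short intervals are compatible, but they prove no bound on either.

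We ask for the strongest form of this compatibility. Can a tree predict nearly as well as the best tree of a given size while (1) is *exactly* valid, given the tree, with no correction? The answer is yes.

1. **Exact inference.** The leaf means have their classical joint law given the tree if and only if the probability of selecting each tree depends on the data only through that tree's residuals (Theorem 4.1).
2. **Near-optimal prediction.** Such rules satisfy an oracle inequality with leading constant $1+\varepsilon$ against all $k$-leaf trees, in any dimension (Theorem 5.1, our main result). A deterministic rule competes with all prunings of a reference tree (Theorem 5.2).
3. **An exact price.** For every such rule, squared bias equals $2\sigma^2$ times a Kullback–Leibler divergence (Theorem 4.2). For step functions with $k$ jumps, the best worst-case risk is $(2+o(1))\sigma^2k\log(n/k)$ (Theorem 5.3).

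These results have limits. As in Bakshi et al. (2024), the errors are Gaussian with known variance. Our trees differ from CART's and can have more leaves than the tree they compete with, so each risk bound comes with a bound on the number of leaves. Theorem 5.1 is an existence result with very large constants.

## 2 Worked Example and Other Related Work

**Example.** Take one covariate and read the responses from left to right, adding each to the current leaf. Test whether the leaf is homogeneous, using only differences between its members. When the test rejects, close the leaf, *keeping the observation that caused the rejection*, and open a new one.

Every contrast examined lies inside a final leaf. Adding a constant to any final leaf therefore changes no decision, and (1) is exact. So is the two-sample $z$-test for adjacent leaves.

The cost is that each leaf runs slightly past the jump that ends it. For well-separated jumps of size $\Delta$, the number of leaves is correct and the overshoot is $O(\sigma^2\Delta^{-2}\log n)$ observations, with high probability (Theorem 5.3). The intervals then have essentially the length available to someone who knows the jumps.

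With many covariates the problem is harder. The algorithm must find the right variables without ever comparing observations that end up in different leaves.

**Other related work.** Fithian et al. (2014) ask which selection procedures lead to favorable inference afterwards. Neufeld et al. (2026) review the conditional methods and their division of information between selection and inference. Exact conditioning can give infinite expected length (Kivaranovic and Leeb, 2021), while simultaneous inference widens every interval (Berk et al., 2013). For changepoints, Hyun et al. (2021) and Jewell et al. (2022) use truncated Gaussian pivots.

That decisions based on residuals leave the law of a mean unchanged is an old observation in sequential estimation (Robbins, 1959). Sarfati and Vilfort (2026) use a related independence between estimators and diagnostic checks. The example is a restarted form of a self-starting control chart (Hawkins, 1987), built on the recursive residuals of Brown et al. (1975). Chiseling (Cheng et al., 2025) also restricts what selection may see, and infers from the observations not yet revealed. Hoeffding trees (Domingos and Hulten, 2000) also read data until a split is justified. Our contribution is to show that this independence is compatible with near-optimal prediction, and to compute its cost.

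Oracle inequalities for optimal trees, without inference, appear in Donoho (1997), Chatterjee and Goswami (2021) and Xu et al. (2026). Our main construction borrows exponential weights and occasional exploration from online learning (Cesa-Bianchi and Lugosi, 2006). Lemma A.3 plays the role of the information ratio of Russo and Van Roy (2016).

## 3 Algorithms and model fit

Let $Y=\mu+\sigma\xi$ with $\xi\sim\mathcal N(0,I_n)$ and $n\ge2$. The covariates $X^1,\dots,X^p$ are fixed. We assume only that $X^1$ has no ties, and we index the observations in increasing order of $X^1$.

We identify an axis-aligned tree $T$ with the partition of $[n]$ into its $|T|$ nonempty leaves. Let $\mathcal V_T$ be the space of vectors that are constant on each leaf, $P_T$ the projection onto it, and $Q_T=I-P_T$. If $\Pi$ partitions a set $S$, the between-cell sum of squares is

$$\mathrm{SS}_\Pi(S)=\sum_{C\in\Pi}|S\cap C|\,(\overline Y_{S\cap C}-\overline Y_S)^2 .$$

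### 3.1 Sequential algorithms

Our algorithms assign observations to leaves one at a time and never undo an assignment. Suppose that step $t$ adds observation $i$ to a leaf with current members $S$. Its *recursive residual* is

$$R_t=\langle h_t,Y\rangle=\sqrt{|S|/(|S|+1)}\;(Y_i-\overline Y_S),$$

with $h_t=0$ if $S$ is empty. A rule is *sequential* if each assignment depends only on the design, earlier recursive residuals and independent randomization.

Any statistic of the assigned observations that is unchanged by adding a constant to each current leaf is a function of the recursive residuals. The following three rules are therefore sequential.

**Algorithm 1 (one covariate; parameters $N,\lambda$).** Add observations in order to the current leaf $S$. Close it and open a new leaf if $|S|=N$, or if an *alarm* occurs. An alarm occurs when $\mathrm{SS}_\Pi(S)>j\lambda$ for some $j\ge1$ and some division $\Pi$ of $S$ into $j+1$ intervals.

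**Algorithm 2 (trees of growing size).** Fix a binary reference tree of depth $D$ that depends only on the design, such as a dyadic or $k$-d tree. Call the following procedure at its root.

> At node $C$, add the unassigned observations of $C$, in order, to a new leaf $S$. Raise an alarm as soon as some pruning $\Pi$ of the subtree rooted at $C$ has
> $$\mathrm{SS}_\Pi(S)>10\sigma^2|\Pi|+12\sigma^2\log n .$$
> At an alarm, close $S$ and call the procedure at both children of $C$.

An alarm produces a split on $X^1$ followed by the reference split, so the output is a tree. The test is the usual pruning recursion, and each new observation changes at most $D+1$ of its values. After sorting, the running time is $O(nD)$.

The third algorithm cuts the sample into *slabs* of consecutive observations and uses one tree in each slab. For a slab starting at $a$ and a tree $T$, let $Q_{T,t}$ take residuals from the cell means of $T$ on $\{a,\dots,t\}$, and set all other coordinates to zero. Put

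$$\ell_{T,t}(g)=2\langle Q_{T,t}g,Y\rangle-\|Q_{T,t}g\|^2 .$$

This is the reduction in the residual sum of squares obtained by subtracting $g$ from $Y$.

Let $\mathcal F$ consist of all vectors $g\in\mathcal V_{T_g}$, each with an associated tree $T_g$ having at most $k$ leaves, whose entries are multiples of $B/\lceil\sqrt n\rceil$ in $[0,B]$. Abbreviate $Q_{T_f,t}$ to $Q_{f,t}$.

**Algorithm 3 (any design; parameters $b,\delta,\beta,\omega,q$).** Divide $Y$ and $\mathcal F$ by $\sqrt b$, and let $\rho$ be uniform on $\mathcal F$. While observations remain, start a slab at the first unassigned index $a$.

1. Draw $f\sim\rho$. Let $s$ be the first $t$ with $\rho\{g:\|Q_{f,t}g\|^2\ge1\}>\delta$, or $s=n$ if there is none.
2. Let $\mathcal G=\{g:\|Q_{f,s-1}g\|^2<1\}$, and let $\bar g$ be the mean of $\rho(\cdot\mid\mathcal G)$. Choose $g_1,\dots,g_q\in\mathcal G$ to minimize $\|Q_{f,s}(\bar g-q^{-1}\sum_jg_j)\|$. Let $\Pi$ be the common refinement of $T_f,T_{g_1},\dots,T_{g_q}$.
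3. Define
$$W_t^{0}=\sum_g\rho(g)e^{\ell_{T_f,t}(g)},\qquad W_t^{1}=\sum_g\rho(g)e^{\beta\ell_{\Pi,t}(g)} .$$
4. With probability $1-\omega$, *exploit*. Use $(T,\eta)=(\Pi,\beta)$, and end the slab at the first time $\tau$ at which $\tau=s$ or $W^1_\tau\ge2$.
5. Otherwise, *explore*. Use $(T,\eta)=(T_f,1)$, and end the slab at the first time $\tau$ at which $\tau=s$, $W^1_\tau\ge2$ or $W^0_\tau\ge2$.
6. The cells of $T$ within the slab become leaves. Update $\rho(g)\propto\rho(g)e^{\eta\ell_{T,\tau}(g)}$.

Since $\Pi$ refines $T_f$, the statistic $W^1$ is a function of the residuals in both modes. A common refinement of trees is a tree, so the output is a tree whose top splits are on $X^1$.

### 3.2 Fitted model

A rule $\widehat T$ gives the fit $P_{\widehat T}Y$. The target in a leaf $\mathcal R$ is $\mu_{\mathcal R}=n_{\mathcal R}^{-1}\sum_{i\in\mathcal R}\mu_i$. We do not assume that $\mu$ is piecewise constant. The risk and the squared bias are

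$$\operatorname{Risk}(\mu)=\mathbb E_\mu\|P_{\widehat T}Y-\mu\|^2,\qquad \mathcal B(\mu)=\mathbb E_\mu\|Q_{\widehat T}\mu\|^2 .$$

## 4 Exact pivot for inference

### 4.1 Conditional distribution and guarantees

Call a rule *exact* if, for every $\mu\in\mathbb R^n$ and every $T$ of positive probability,

$$P_TY\mid\{\widehat T=T\}\sim\mathcal N(P_T\mu,\sigma^2P_T).$$

For an exact rule, the pivots $\sqrt{n_{\mathcal R}}(\overline Y_{\mathcal R}-\mu_{\mathcal R})/\sigma$ are independent standard normals given the tree. Hence (1) has conditional coverage exactly $1-\alpha$, and the false coverage rate is exactly $\alpha$. Classical contrasts and simultaneous intervals for the leaf means are valid as well.

**Theorem 4.1.** *A rule is exact if and only if, for every $T$, the selection probability $p_T(y)=\mathbb P(\widehat T=T\mid Y=y)$ is almost everywhere a function of $Q_Ty$.*

*Proof.* Sufficiency follows from the independence of $P_TY$ and $Q_TY$. For necessity, take $\mu\perp\mathcal V_T$ and a bounded $\phi$ with $\mathbb E\phi(P_TY)=0$. Exactness gives $\mathbb E_\mu[\phi(P_TY)p_T(Y)]=0$ for all such $\mu$. The Gaussian location family of $Q_TY$ is complete, so $\mathbb E[\phi(P_TY)p_T(P_TY+w)]=0$ for almost every $w\perp\mathcal V_T$. A countable dense family of functions $\phi$ shows that $v\mapsto p_T(v+w)$ is almost everywhere constant on $\mathcal V_T$. ∎

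**Proposition 4.1.** *Every sequential rule is exact. Its nonzero vectors $h_t$ form an orthonormal basis of $\mathcal V_{\widehat T}^\perp$. Given the past, $z_t=\langle h_t,\xi\rangle$ is standard normal whenever $h_t\ne0$.*

*Proof.* Each $h_t$ is supported in one leaf and sums to zero. It is constant on the earlier members of that leaf, so it is orthogonal to all earlier $h_u$. There are $n-|\widehat T|$ nonzero vectors, all of unit length, which proves the basis claim. Given the past, $\xi$ is standard Gaussian on the orthogonal complement of the earlier $h_u$, which proves the last claim.

Now fix the randomization, suppose that the run on $y$ returns $T$, and let $v\in\mathcal V_T$. Every $h_t$ in this run is orthogonal to $v$. By induction, the run on $y+v$ is identical. Theorem 4.1 applies. ∎

### 4.2 The cost of exactness

For $f\in\mathbb R^n$, put $L(f)=2\langle Q_{\widehat T}f,Y\rangle-\|Q_{\widehat T}f\|^2$. Let $\mathcal L_\mu$ be the law of $(\widehat T,Q_{\widehat T}Y)$.

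**Theorem 4.2.** *For every exact rule, all $\mu,f\in\mathbb R^n$ and all $\theta>0$,*

$$\operatorname{Risk}(\mu)=\mathcal B(\mu)+\sigma^2\,\mathbb E_\mu|\widehat T|,\tag{2}$$

$$\mathcal B(\mu)=\mathbb E_\mu L(f)+\mathbb E_\mu\|Q_{\widehat T}(\mu-f)\|^2,\tag{3}$$

$$\mathcal B(\mu)=2\sigma^2\,\mathrm{KL}(\mathcal L_\mu\,\|\,\mathcal L_0),\tag{4}$$

$$\theta\,\mathbb E_\mu|\widehat T|\le \mathcal B(\mu)/(2\sigma^2)+\log\mathbb E_0e^{\theta|\widehat T|}.\tag{5}$$

*Proof.* Given $\widehat T=T$, we have $P_T\xi\sim\mathcal N(0,P_T)$. This proves (2). It also gives

$$\mathbb E\langle Q_{\widehat T}f,\xi\rangle=\mathbb E\langle f,\xi\rangle-\mathbb E\langle f,P_{\widehat T}\xi\rangle=0,$$

and expanding $L(f)$ proves (3).

By Theorem 4.1, the density of $\mathcal L_\mu$ at $(T,w)$ is $p_T(w)$ times a Gaussian density centered at $Q_T\mu$. Hence $\log(d\mathcal L_\mu/d\mathcal L_0)=L(\mu)/(2\sigma^2)$, and (4) follows from (3) with $f=\mu$.

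Finally, (5) follows from (4) and the entropy inequality $\mathbb E_PF\le\mathrm{KL}(P\|Q)+\log\mathbb E_Qe^F$. ∎

Thus an exact rule uses no degrees of freedom for its search, and pays for everything it learns in bias. In particular, if $\mu\in\mathcal V_T$, then $T$ is selected no more often than under pure noise. The overshoot in Section 2 is unavoidable, which is why our risk bounds involve the range $B$ of $\mu$. Exactness itself needs no such bound.

## 5 Predictive accuracy

Let $A_k(\mu)=\min_{|T|\le k}\|Q_T\mu\|^2$. Every estimator that returns a tree function with at most $k$ leaves has squared error at least $A_k(\mu)$.

**Theorem 5.1.** *For every $k\ge1$ and $\varepsilon>0$, there are constants $C,\delta,\beta,\omega,q$, depending only on $(k,\varepsilon)$, with the following property. For every design and every $b\ge C(\sigma^2+B^2)$, Algorithm 3 is exact, and for all $\mu\in[0,B]^n$,*

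$$\operatorname{Risk}(\mu)\le(1+\varepsilon)A_k(\mu)+Cb\log(np),$$

$$\mathbb E|\widehat T|\le C\{\log(np)+A_k(\mu)/b\}.$$

For fixed $k\ge3$ and $B/\sigma$, the smallest allowed $b$ gives a remainder whose order no estimator can improve. Fano's inequality applied to bumps on disjoint intervals of length $\asymp\log n$ gives a lower bound of order $\sigma^2\log n$. Applied to stumps on $p$ nearly orthogonal splits, it gives $\sigma^2\log p$ when $\log p$ is at most a small multiple of $n$. A larger $b$ gives fewer leaves when $\mu$ is far from a tree.

**Theorem 5.2.** *Algorithm 2 is deterministic and exact. For $\mu\in[0,B]^n$, define*

$$E(\mu)=\min_\Pi\Big\{\|Q_\Pi\mu\|^2+|\Pi|\big(10\sigma^2D+24\sigma^2\log n+2B^2\big)\Big\},$$

*where $\Pi$ ranges over the prunings of the reference tree. Then*

$$\operatorname{Risk}(\mu)\le\Big(1+\frac1{\log n}\Big)E(\mu)+3\sigma^2,\qquad \mathbb E|\widehat T|\le3+\frac{E(\mu)}{\sigma^2\log n}.$$

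For example, take a design in $[0,1]^p$ with $p$ fixed. Use the reference tree that halves the coordinates in turn, with $D=\lceil\log_2n\rceil$. For a bounded Hölder function of order $\gamma\le1$, the pruning at depth $jp$ has $2^{jp}$ leaves and squared bias $O(n2^{-2\gamma j})$. The risk per observation is therefore $O((\log n/n)^{2\gamma/(2\gamma+p)})$, without knowledge of $\gamma$.

**Theorem 5.3.** *Let $p=1$, and fix $B,\sigma>0$. Let $\Theta_k$ be the set of vectors in $[0,B]^n$ with at most $k\ge1$ jumps.*

*(a) As $n/k\to\infty$,*

$$\inf_{\text{exact rules}}\ \sup_{\mu\in\Theta_k}\operatorname{Risk}(\mu)=(2+o(1))\,\sigma^2k\log(n/k).$$

*For fixed $\delta>0$, Algorithm 1 with $N=\lceil n/k\rceil$ and $\lambda=(2+\delta)\sigma^2\log N$ attains the constant $2+\delta$ with $\mathbb E|\widehat T|=O(k)$.*

*(b) Run Algorithm 1 with $N=n$ and $\lambda=(2+\delta)\sigma^2\log n$. Suppose that $\mu$ has $k$ jumps, each of size at least $\Delta$. Suppose also that each constant piece has length at least $2d$, where $d=\lceil8\lambda/\Delta^2\rceil$. With probability $1-O(kn^{-c})$, for some $c=c(\delta)>0$, there are exactly $k+1$ leaves and the $j$th boundary lies at most $d$ observations to the right of the $j$th jump.*

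For $k\ge2$ and unrestricted levels, the minimax risk over all estimators has the same order $\sigma^2k\log(n/k)$ (Gao et al., 2020).

---

## SUPPLEMENTARY MATERIAL

## Supplement A: Proof of Theorem 5.1

Exactness follows from Proposition 4.1. The risk bound has three steps. In an exploiting slab, the squared bias is nearly equal to the progress of the weights $\rho$. An exploring slab makes a definite amount of progress, which limits the number of slabs. Finally, total progress is bounded by comparison with the best tree.

### A.1 Constants and notation

Fix $\theta\in(0,1/4)$ so small that

$$(1+2\theta)\Big(\frac{1+2\theta}{1-2\theta}+16\theta\Big)\le1+\varepsilon .$$

Define, in order,

$$y_0=\frac6{\theta^2},\qquad \delta=\min\Big\{\frac{e^{-y_0}}{8y_0},\frac1{12k}\Big\},\qquad c=\frac{\delta}{1536k},$$

$$\beta=\min\Big\{\theta c,\frac1{64y_0}\Big\},\qquad\omega=\theta\beta,\qquad\zeta=\theta\omega c .$$

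Choose an integer $q$ with $3\sqrt{y_0/q}\le\zeta/2$. Then choose $\varsigma\le1/10$ with $11\varsigma e^{2y_0}\le\zeta/2$ and $\varsigma^2k^{q+1}\le\zeta$. Note that $\zeta\le1/8$.

We work with the rescaled data throughout. Taking $C\ge\varsigma^{-2}$ ensures that $\sigma,B\le\varsigma$. We use three elementary facts:

- $\|Q_{T,t}v\|$ is nondecreasing in $t$.
- Refining $T$ does not increase $\|Q_{T,t}v\|$.
- $|\langle h_t,v\rangle|\le B$ for $v\in[0,B]^n$.

Condition on the past at the start of a slab, on $f$, and on the mode. The observations from $a$ onwards have not been used, so they retain their original law. For the pair $(T,\eta)$ in use, write $Q_t=Q_{T,t}$, $\ell_t=\ell_{T,t}$ and $W_t=\sum_g\rho(g)e^{\eta\ell_t(g)}$. Put

$$\Lambda_t=W_te^{-\eta\ell_t(\mu)}=\sum_g\rho(g)\exp\Big\{2\eta\sigma\langle Q_t(g-\mu),\xi\rangle-\eta\|Q_t(g-\mu)\|^2\Big\}.$$

Since $2\eta\sigma^2\le1$, this is a positive supermartingale starting at 1. Define the slab's *loss* and *progress* by

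$$e=\mathbb E\|Q_\tau\mu\|^2,\qquad \gamma=\mathbb E[-\log\Lambda_\tau].$$

Optional stopping gives

$$\gamma\ge1-\mathbb E\Lambda_\tau\ge0,\qquad \eta e=\mathbb E\log W_\tau+\gamma.\tag{6}$$

### A.2 Loss in one slab

**Lemma A.1.** *Let $W_t$ be either mixture $W^0_t$ or $W^1_t$, with its tree and rate $\eta$. Let $\overline W_t$ be its value when $Y=\mu$. If $u$ is nonrandom and $\eta\|Q_u\mu\|^2\le y\le y_0$, then $\overline W_t\le e^y$ for $t\le u$, and*

$$\mathbb E\max_{t\le u}|W_t-\overline W_t|\le\zeta/2 .$$

*Proof.* The first claim follows from $2\langle Q_tg,\mu\rangle-\|Q_tg\|^2\le\|Q_t\mu\|^2$.

For the second, fix $g$ and put $v=\eta\|Q_tg\|^2$. Then

$$\eta\big(2\langle Q_tg,\mu\rangle-\|Q_tg\|^2\big)\le2y-v/2 .$$

As a process in $t$, $\sqrt\eta\langle Q_tg,\xi\rangle$ is a Brownian motion $\mathsf B$ observed at the times $v$. By convexity, $|e^{2\sigma\sqrt\eta x}-1|\le4\sigma e^{|x|/2}$. The term for $g$ therefore contributes at most

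$$4\sigma e^{2y}\,\mathbb E\sup_ve^{(|\mathsf B_v|-v)/2}\le\tfrac{32}{3}\sigma e^{2y}\le\zeta/2,$$

because $\sup_v(\mathsf B_v-v)$ is exponential with rate 2. Average over $g\sim\rho$. ∎

**Lemma A.2.** *An exploring slab has $e\le3\gamma+12$. An exploiting slab has*

$$(1-2\theta)\beta e\le(1+\theta)\gamma+\zeta .$$

*Proof.* We first show that in either mode, for every $\vartheta\in(0,1)$,

$$(1-\vartheta)\eta e\le(1+\vartheta)\gamma+3/\vartheta.\tag{7}$$

Put $m_t=\langle h_t,\mu\rangle$, $U_t=\Lambda_t/\Lambda_{t-1}$ and $\psi(x)=x-1-\log x\ge0$. Since $W_{\tau-1}<2$,

$$\log W_\tau\le\log2+\eta(m_\tau^2+2\sigma m_\tau z_\tau)+\log U_\tau .$$

Use $\log x\le1/\vartheta+\vartheta\psi(x)$ and $2\sigma mz\le\vartheta m^2z^2+\sigma^2/\vartheta$ to obtain

$$\log W_\tau\le3/\vartheta+\vartheta\sum_{t=a}^{\tau}\{\eta m_t^2z_t^2+\psi(U_t)\}.$$

The sum has expectation at most $\eta e+\gamma$, because $U_t$ has conditional mean at most 1. Together with (6), this proves (7). Taking $\vartheta=1/2$ proves the first claim.

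Now consider an exploiting slab. We have $\rho(\mathcal G)\ge1-\delta$, and $\|Q_{f,s}g\|^2\le1+B^2\le2$ on $\mathcal G$. If $g_1,\dots,g_q$ were drawn independently from $\rho(\cdot\mid\mathcal G)$, the squared norm in step 2 would have mean at most $2/q$ (Maurey's argument). Its minimum is therefore at most $2/q$. Since $\Pi$ refines $T_f$ and every $g_j$ lies in $\mathcal V_\Pi$,

$$\|Q_{\Pi,t}\bar g\|^2\le2/q\qquad(t\le s).$$

Let $y(t)=\beta\|Q_{\Pi,t}\mu\|^2$, and let $u$ be the last $t\le s$ with $y(t)\le y_0$. Fix $t\le u$.

- For $g\in\mathcal G$, the number $x=2\beta\langle Q_{\Pi,t}g,\mu\rangle$ satisfies $x^2\le8\beta y(t)\le1$. The term for $g$ in $\overline W_t$ is thus at most $e^x\le1+x+x^2$.
- For $g\notin\mathcal G$, the term is at most $e^{y(t)}\le1+e^{y_0}y(t)$.

Averaging over $g$ gives

$$\overline W_t\le1+(8\beta+\delta e^{y_0})\,y(t)+3\sqrt{y_0/q}\le1+\frac{y(t)}{4y_0}+\frac\zeta2\le\frac32.\tag{8}$$

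Suppose that $u=s$. Then (8) and Lemma A.1 give

$$\mathbb E\log W_\tau\le\mathbb EW_\tau-1\le\theta\beta e+\zeta,$$

and the claim follows from (6).

Suppose instead that $u<s$. By (8), Lemma A.1 and Markov's inequality, $\tau>u$ with probability at least $1-\zeta\ge1/2$. Hence $\beta e\ge y_0/2=3/\theta^2$, so $3/\theta\le\theta\beta e$. The claim follows from (7) with $\vartheta=\theta$. ∎

### A.3 Progress from exploration

Condition now only on the past at the start of the slab. For each $f\in\mathcal F$, let $s_f$ be the time in step 1. Let $t_f$ be the smaller of $s_f$ and the first $t$ with $\|Q_{f,t}\mu\|^2\ge1/4$. Say that $f$ *exposes* $g$ if

$$\|Q_{f,t_f}(g-\mu)\|^2\ge1/(64k).$$

Let $G_1=\{f:\|Q_{f,t_f}\mu\|^2\ge1/4\}$. The next lemma says that if many trees fail to fit $\mu$, their residuals must reveal the errors of many other candidates.

**Lemma A.3.** *If $f$ and $g$ are independent draws from any distribution on $G_1$, then $f$ exposes $g$ with probability at least $1/(4k)$.*

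*Proof.* We first show that among any $2k+1$ elements $f_1,\dots,f_{2k+1}$ of $G_1$, one exposes another. Suppose not. Label them so that $f_{2k+1}$ has the largest $t_f$, and restrict all vectors to $\{a,\dots,t_{f_{2k+1}}\}$. Write $Q^{(i)}=Q_{f_i,t_{f_i}}$, and for $i\le2k$ put

$$u_i=Q^{(i)}\mu/\|Q^{(i)}\mu\|,\qquad d_i=\mu-f_i .$$

Since $Q^{(i)}f_i=0$, we have $\langle u_i,d_i\rangle\ge1/2$. Since no element exposes another, $|\langle u_i,d_j\rangle|\le1/(8\sqrt k)$ for $i\ne j$. For the same reason, $v_j=d_j-Q^{(2k+1)}d_j$ is within $1/(8\sqrt k)$ of $d_j$.

All the $v_j$ are constant on the cells of $T_{f_{2k+1}}$. The $2k\times2k$ matrix $(\langle u_i,v_j\rangle)$ therefore has rank at most $k$. Its diagonal entries are at least $3/8$, and its other entries are at most $1/(4\sqrt k)$ in absolute value.

Scale the rows to obtain a matrix $K$ with unit diagonal. The trace bound on rank (see Alon, 2009) gives

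$$\operatorname{rank}K\ge\frac{(\operatorname{tr}K)^2}{\|K\|_F^2}\ge\frac{2k}{1+(2k-1)\cdot4/(9k)}>k,$$

a contradiction.

Join two distinct elements of $G_1$ if neither exposes the other. This graph has no clique of size $2k+1$. By the theorem of Motzkin and Straus (1965), two independent draws from any distribution on such a graph are adjacent with probability at most $1-1/(2k)$. Each element of $G_1$ exposes itself. So with probability at least $1/(2k)$, one of $f,g$ exposes the other. Symmetry completes the proof. ∎

**Lemma A.4.** *Given the past, either the slab is the last with probability at least $1/4$, or its progress, averaged over $f$ and the mode, is at least $\omega c$.*

*Proof.* Fix $f$. Before time $t_f$, both $\overline W^0_t$ and $\overline W^1_t$ are at most $e^{1/4}<3/2$. Lemma A.1 shows that in either mode,

$$\mathbb P(\tau\ge t_f)\ge1-2\zeta\ge3/4.\tag{9}$$

Consider the exploring mode. Put $D_t=\|Q_{f,t}(g-\mu)\|^2$. The term for $g$ in $\Lambda_t$ is $N_te^{-(1-2\sigma^2)D_t}$, where

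$$N_t=\exp\{2\sigma\langle Q_{f,t}(g-\mu),\xi\rangle-2\sigma^2D_t\}$$

is a martingale with mean 1.

Suppose that $f$ exposes $g$, and let $u\le t_f$ be the first time with $D_u\ge1/(64k)$. Then $D_u\le1/(64k)+4B^2\le1$. By (9),

$$\mathbb E[N_\tau1\{\tau\ge u\}]=\mathbb E[N_u1\{\tau\ge u\}]\ge\tfrac34-\sqrt{e^{4\sigma^2}-1}\ge\tfrac12 .$$

On $\{\tau\ge u\}$ we have $e^{-(1-2\sigma^2)D_\tau}\le1-1/(256k)$. It follows from (6) that

$$\gamma\ge\frac{\rho\{g:f\text{ exposes }g\}}{512k}.\tag{10}$$

Divide the complement of $G_1$ into $G_2$, where $t_f<n$, and $G_3$, where $t_f=n$. One of the three sets has $\rho$-mass at least $1/3$.

- If it is $G_3$, then by (9) the slab is the last with probability at least $1/4$.
- If it is $G_1$, Lemma A.3 shows that $f\sim\rho$ exposes an independent $g\sim\rho$ with probability at least $1/(36k)\ge\delta/3$.
- If it is $G_2$, each $f\in G_2$ has $t_f=s_f<n$ and $\|Q_{f,s_f}\mu\|<1/2$. It exposes every $g$ with $\|Q_{f,s_f}g\|\ge1$, and these have mass greater than $\delta$. The probability of exposure is again at least $\delta/3$.

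In the last two cases, (10) gives average progress at least $c$ when exploring. Exploration has probability $\omega$, and progress is nonnegative when exploiting. ∎

### A.4 Summing over slabs

Let $M$ be the number of slabs, and let $\Gamma=\mathbb E\sum_{\text{slabs}}(-\log\Lambda_\tau)$. Only one slab is the last, so the first alternative in Lemma A.4 holds at most four times in expectation. Therefore

$$\mathbb EM\le4+\Gamma/(\omega c).\tag{11}$$

There are at most $(4np)^k$ trees with at most $k$ leaves, so $H=\log|\mathcal F|=O(k\log(np))$. Rounding the leaf means of a best tree gives $f^*\in\mathcal F$ such that $r=\mu-f^*$ has $\|r\|^2\le A_k(\mu)+B^2$.

The weight of $f^*$ starts at $e^{-H}$ and never exceeds 1. Hence

$$\sum_{\text{slabs}}\{\eta\ell_\tau(f^*)-\log W_\tau\}\le H .$$

In each slab, optional stopping gives

$$\mathbb E[\ell_\tau(\mu)-\ell_\tau(f^*)]=\mathbb E\|Q_\tau r\|^2\le\mathbb E\sum_{i=a}^\tau r_i^2 .$$

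Combining the last two displays,

$$\Gamma\le H+\mathbb E\sum_{\text{slabs}}\eta\sum_{i=a}^\tau r_i^2 .$$

Exploiting slabs contribute at most $\beta\|r\|^2$. For the same past, $f$ and data, an exploring slab ends no later than the exploiting slab would have ended. The mode is chosen independently of all three. Exploring slabs therefore contribute at most $\frac{\omega}{1-\omega}\|r\|^2\le2\theta\beta\|r\|^2$. Thus

$$\Gamma\le H+(1+2\theta)\beta\|r\|^2.\tag{12}$$

Each slab has at most $k^{q+1}$ leaves. By (2) and Lemma A.2,

$$\operatorname{Risk}(\mu)\le\frac{(1+\theta)\Gamma+\zeta\,\mathbb EM}{(1-2\theta)\beta}+3\Gamma+12\omega\,\mathbb EM+\zeta\,\mathbb EM .$$

Insert (11), and use $\zeta=\theta\omega c$ and $\beta\le\theta c\le\theta$. For a constant $C'=C'(k,\varepsilon)$,

$$\operatorname{Risk}(\mu)\le\Big(\frac{1+2\theta}{1-2\theta}+16\theta\Big)\frac\Gamma\beta+C' .$$

By (12) and the choice of $\theta$, this is at most $(1+\varepsilon)A_k(\mu)+C\log(np)$. The bound on $\mathbb E|\widehat T|\le k^{q+1}\mathbb EM$ follows from (11) and (12). Undoing the rescaling completes the proof. ∎

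## Supplement B: Proofs of Theorems 5.2 and 5.3

Take $\sigma=1$. For a sequential rule, Proposition 4.1 gives

$$L(f)=\sum_t\big\{2\langle h_t,f\rangle R_t-\langle h_t,f\rangle^2\big\}.\tag{13}$$

We use three facts about this sum.

- Each term is at most $R_t^2$.
- A leaf on which $f$ is constant contributes zero.
- If $S$ consists of the first members of a leaf, and $f$ is constant on the cells of $\Pi$, the steps that build $S$ contribute at most $\mathrm{SS}_\Pi(S)$.

For the third fact, write their contribution as $2\langle f^\circ,Y\rangle-\|f^\circ\|^2$, where $f^\circ$ is $f$ centered on $S$ and zero elsewhere. Maximizing over centered vectors that are constant on the cells gives $\mathrm{SS}_\Pi(S)$.

### Proof of Theorem 5.2

*Bias.* Fix a pruning $\Pi$ and put $f=P_\Pi\mu$. Only leaves created at internal nodes $C$ of $\Pi$ contribute to (13), and each node creates at most one leaf. Let $\Pi_C$ be the part of $\Pi$ below $C$.

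There was no alarm before the last step of that leaf. Its contribution is therefore at most

$$10|\Pi_C|+12\log n+\max_tR_t^2 .$$

We have $\sum_C|\Pi_C|\le D|\Pi|$. Also $\mathbb E\max_tz_t^2\le4\log(\sqrt2\,n)\le6\log n$, so $\mathbb E\max_tR_t^2\le2B^2+12\log n$. Identity (3) now gives $\mathcal B(\mu)\le E(\mu)$.

*Size.* Let $\mu=0$. There are at most $4^{j-1}$ prunings with $j$ leaves, and $\mathbb P(\chi_j^2>x)\le2^{j/2}e^{-x/4}$. Each call uses observations not yet seen. Given the past, its probability of an alarm is thus at most

$$n\sum_{j\ge1}4^{j-1}2^{j/2}e^{-5j/2}n^{-3}\le\frac1{4n^2}.$$

The calls form a full binary tree whose internal nodes are the alarms. There are at most $4^j$ such trees with $j$ internal nodes. Hence exactly $j$ alarms occur with probability at most $n^{-2j}$, and in that case $|\widehat T|\le2j+1$.

It follows that $\mathbb E_0n^{|\widehat T|/2}\le2\sqrt n$. By (5), $\mathbb E_\mu|\widehat T|\le3+\mathcal B(\mu)/\log n$ for every $\mu$. Now apply (2). ∎

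### Proof of Theorem 5.3

*False alarms.* Let $\pi_N$ be the probability that Algorithm 1 raises an alarm in $N$ observations with constant mean, when $\lambda=(2+\delta)\log N$. We show that $\pi_N=O(N^{-c})$ for some $c>0$.

Choose $\theta<1$ with $\theta(2+\delta)>2$, and $r>1$ with $\theta r^2<1$. Let $S_u$ be a standard Gaussian random walk. On a block $v/r<u\le v$, Doob's $L^r$ inequality bounds $\mathbb E\max_ue^{\theta rS_u^2/(2v)}$ by a constant. Summing over $O(\log N)$ blocks gives

$$\mathbb E\max_{u\le N}e^{\theta S_u^2/(2u)}=O(\log N).$$

Fix $j$ cut positions, in at most $N^j$ ways. Uniformly in the length of the leaf, $\mathrm{SS}$ is bounded by the sum of a $\chi^2_j$ variable and an independent copy of $\max_{u\le N}S_u^2/u$. Therefore

$$\pi_N\le O(\log N)\sum_{j\ge1}\Big((1-\theta)^{-1/2}N^{1-\theta(2+\delta)/2}\Big)^j=O(N^{-c}).$$

*Upper bound in (a).* Apply (3) and (13) with $f=\mu$. At most $k$ leaves contain a jump. Apart from their last steps, these leaves contribute at most $k\lambda$ in total.

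A last step contributes $m_t^2+2m_tz_t$, where $m_t=\langle h_t,\mu\rangle$. Since $\mathbb E\sum_tm_t^2z_t^2=\mathcal B(\mu)$, the Cauchy–Schwarz inequality gives

$$\mathcal B(\mu)\le k\lambda+kB^2+2\sqrt{k\,\mathcal B(\mu)} .$$

Hence $\mathcal B(\mu)\le(1+o(1))k\lambda$.

At most $k+1$ leaves end without an alarm. Under $\mu=0$, the number of leaves is therefore dominated by the number of trials needed for $k+1$ successes, with failure probability $\pi_N$. For $\vartheta=\log(1/(2\pi_N))$, this gives

$$\mathbb E_0e^{\vartheta|\widehat T|}\le(2e^\vartheta)^{k+1}.$$

Since $\vartheta$ is at least of order $\log N$, (5) yields $\mathbb E_\mu|\widehat T|=O(k)$. By (2), the risk is at most $(2+\delta+o(1))k\log(n/k)$, and $\delta>0$ is arbitrary.

*Lower bound in (a).* Take $k$ consecutive blocks of length $N=\lfloor n/k\rfloor$. Let $J_1,\dots,J_k$ be independent and uniform on $\{1,\dots,N-1\}$. Let $\mu$ switch between $0$ and $B$ after position $J_i$ of block $i$. Expectations below include this prior. We may assume that the average risk is at most $2k\log N$, since otherwise there is nothing to prove.

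Let $C_i$ consist of $0$, $N$ and the leaf boundaries within block $i$. Let $\Delta_i$ be the distance from $J_i$ to $C_i$. The $\Delta_i$ observations on each side of the jump lie in one leaf, so they contribute at least $B^2\Delta_i/2$ to the squared bias. By (2),

$$\sum_i\mathbb E\Delta_i\le4k\log N/B^2,\qquad\sum_i\mathbb E|C_i|\le2k+2k\log N .$$

Given $\widehat T$, the position $J_i$ is determined by an element of $C_i$, a sign and $\Delta_i$. A nonnegative integer variable with mean $x$ has entropy at most $\log(e(1+x))$. By Jensen's inequality,

$$H(J\mid\widehat T)\le\sum_i\Big\{\log\mathbb E|C_i|+\log\big(2e(1+\mathbb E\Delta_i)\big)\Big\}=O(k\log\log N).$$

Mutual information is at most the average divergence from any fixed law. By (4) and data processing,

$$\mathbb E\,\mathcal B(\mu)\ge2I(J;\widehat T)\ge2k\log(N-1)-O(k\log\log N).$$

*Part (b).* Suppose that the current leaf starts in a constant piece with at least $d$ of its observations remaining. With probability at least $1-\pi_n$, there is no alarm within that piece.

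After $d$ observations of the next piece, the standardized contrast at the true jump is normal with unit variance. Its mean has absolute value at least $\Delta\sqrt{d/2}\ge2\sqrt\lambda$. An alarm has therefore occurred by then, except with probability at most $e^{-\lambda/2}$.

The next leaf starts with at least $d$ observations of its piece remaining, all unseen. Induction bounds the total failure probability by $(k+1)(\pi_n+e^{-\lambda/2})$. ∎
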